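\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,longtable}
\usepackage[margin=1in]{geometry}

\title[Del Pezzo surfaces with $\frac13(1,1)$- and $\frac14(1,1)$-singularities]
{A short proof of the classification of del Pezzo surfaces with
$\frac13(1,1)$- and $\frac14(1,1)$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{del Pezzo surface, adjoint divisor, ruled surface}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\PP}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\Pt}{\mathbb{P}(1,1,3)}
\newcommand{\Pf}{\mathbb{P}(1,1,4)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\tA}{\mathscr{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\ul}[1]{\,\underline{#1}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
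\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Miura proved that del Pezzo surfaces with $\frac13(1,1)$- and
$\frac14(1,1)$-singularities and without floating $(-1)$-curves fall into
39 types. We give a short proof, based on one nef divisor on the minimal
resolution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main theorem}

All surfaces are complex and projective. A normal surface $X$ is
\emph{del Pezzo} if $-K_X$ is $\mathbb{Q}$-Cartier and ample. It is
\emph{of type $\tA$} if each of its singular points is of type
$\frac13(1,1)$ or $\frac14(1,1)$, that is, is resolved by a single
$(-3)$-curve or $(-4)$-curve. A $(-1)$-curve which avoids the singular
points is called \emph{floating}. Our purpose is to reprove the following
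theorem of Miura \cite[Theorem 1.1]{Mi19}.

\begin{thm}\label{main}
A del Pezzo surface $X$ of type $\tA$ without floating $(-1)$-curves
belongs to exactly one of the 39 rows of Table \ref{table}. Conversely,
every row occurs: any surface built from its model is del Pezzo of type
$\tA$, has no floating $(-1)$-curve, and has the data listed in the row.
\end{thm}

{\footnotesize
\renewcommand{\arraystretch}{1.45}
\begin{longtable}{c|c|c|c|c|c|c|c}
\caption{The 39 types}\label{table}\\
No.&model&$X_{min}$&directed seq.&$(n_3,n_4)$&$K_X^2$&$\rho(X)$&$h^0(-K_X)$\\
\hline\hline\endfirsthead
No.&model&$X_{min}$&directed seq.&$(n_3,n_4)$&$K_X^2$&$\rho(X)$&$h^0(-K_X)$\\
\hline\hline\endhead
1&$(\dot3\,434\,\dot3\,434)$&$M_{13}$&$\III_1\circ\III_1\circ\III_1\circ\III_1$&(4,4)&$4/3$&6&1\\
2&grid&$\Pf$&$\II_8\circ\II_8$&(4,3)&$1/3$&7&0\\
3&$(\ul{\dot4 33}\ul{\dot4_1 34}3)$&$\Pt$&$\II_7\circ\II_4$&(4,3)&$4/3$&6&1\\
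4&$(\ul{\dot4 33}\ul{\dot3 34}3)$&$\Pt$&$\II_4\circ\II_4$&(5,2)&$5/3$&5&1\\
5&$(\ul{\dot4_1 34}3\ul{\dot4_1 3_1})$&$\Pt$&$\II_7\circ\II_5$&(3,3)&1&7&1\\
6&$(\ul{\dot3_1 3}3\ul{\dot4 34_1})$&$\Pt$&$\II_7\circ\II_3$&(4,2)&$4/3$&6&1\\
7&$(\ul{\dot4_1 33}\ul{\dot4_1 33})$&$\PP$&$\II_4\circ\II_4$&(4,2)&$4/3$&6&1\\
8&$(\ul{\dot4 33}\ul{\dot3_1 3}3)$&$\Pt$&$\II_4\circ\II_3$&(5,1)&$5/3$&5&1\\
9&$(\dot3\,33\,\dot3\,33)$&$M_8$&$\III_5\circ\III_5\circ\III_5$&(6,0)&2&4&1\\
10&$\ul{\dot4_3}3\ul{43\dot4_1}$&$\Pt$&$\II_7\circ\II_2$&(2,3)&$5/3$&7&2\\
11&$\ul{\dot3_2}4\ul{34\dot3_1}$&$\Pf$&$\II_8\circ\II_1$&(3,2)&2&6&2\\
12&$\ul{\dot3_2}3\ul{43\dot4_1}$&$\Pt$&$\II_7\circ\II_1$&(3,2)&2&6&2\\
13&$\ul{\dot3_2}3\ul{43\dot3}$&$\Pt$&$\II_4\circ\II_1$&(4,1)&$7/3$&5&2\\
14&$(\ul{\dot3_1 3}3\ul{\dot3 3_1})$&$\Pt$&$\II_3\circ\II_3$&(5,0)&$5/3$&5&1\\
15&$\dot4\ul{343_1}$&$\Pf$&$\II_8$&(2,2)&$14/3$&4&5\\
16&$\dot3\ul{434_1}$&$\Pt$&$\II_7$&(2,2)&$14/3$&4&5\\
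17&$\ul{\dot4_3}\ul{33\dot4_2}$&$\PP$&$\II_4\circ\II_2$&(2,2)&$5/3$&7&2\\
18&$\dot3\ul{433}$&$\Pt$&$\II_4$&(3,1)&5&3&5\\
19&$\ul{\dot3_2}\ul{33\dot4_2}$&$\PP$&$\II_4\circ\II_1$&(3,1)&2&6&2\\
20&star&$\Pf$&$\II_1\circ\II_1\circ\II_1$&(3,1)&1&7&1\\
21&$\ul{\dot3_2}3\ul{3\dot3_1}$&$\Pt$&$\II_3\circ\II_1$&(4,0)&$7/3$&5&2\\
22&$\dot4\ul{34_2}$&$\Pf$&$\II_6$&(1,2)&$16/3$&4&6\\
23&$\dot4\ul{33_1}$&$\Pf$&$\II_3$&(2,1)&$17/3$&3&6\\
24&$\dot3\ul{4_1 3_1}$&$\Pt$&$\II_5$&(2,1)&$14/3$&4&5\\
25&$\ul{\dot3 34_2}$&$\PP$&$\II_4$&(2,1)&$14/3$&4&5\\
26&$\ul{3_2}\dot4\ul{3_2}$&$\Pf$&$\II_1\circ\II_1$&(2,1)&$11/3$&5&4\\
27&$\dot3\ul{33_1}$&$\Pt$&$\II_3$&(3,0)&5&3&5\\
28&$\ul{\dot4_4}\sqcup\ul{\dot4_4}$&$\PP$&$\II_2\circ\II_2$&(0,2)&2&8&3\\
29&$\dot4\ul{3_2}$&$\Pf$&$\II_1$&(1,1)&$19/3$&3&7\\
30&$\dot3\ul{4_3}$&$\Pt$&$\II_2$&(1,1)&$16/3$&4&6\\
31&$\ul{\dot3_3}\sqcup\ul{\dot4_4}$&$\PP$&$\II_2\circ\II_1$&(1,1)&$7/3$&7&3\\
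32&$\dot3\ul{3_2}$&$\Pt$&$\II_1$&(2,0)&$17/3$&3&6\\
33&$\ul{\dot3_3}\sqcup\ul{\dot3_3}$&$\PP$&$\II_1\circ\II_1$&(2,0)&$8/3$&6&3\\
34&$\dot4$&$\Pf$&--&(0,1)&9&1&10\\
35&$\ul{4_5}$&$\PP$&$\II_2$&(0,1)&5&5&6\\
36&$\dot3$&$\Pt$&--&(1,0)&$25/3$&1&9\\
37&$\ul{3_4}$&$\PP$&$\II_1$&(1,0)&$16/3$&4&6\\
38&$\pr^2$&$\pr^2$&--&(0,0)&9&1&10\\
39&$\PP$&$\PP$&--&(0,0)&8&2&9
\end{longtable}}

\begin{notation}
The column ``model'' is explained in Definition \ref{models}, and its
underlines in Section \ref{dist}. The numbering and all other columns are
those of \cite{Mi19}.

\noindent$\bullet$ $n_3$ and $n_4$ count the points of type $\frac13(1,1)$
and $\frac14(1,1)$.

\noindent$\bullet$ Consider a composition of extremal contractions which
contracts one connected curve, each component of which passes through
singular points, all of type $\frac13(1,1)$ or $\frac14(1,1)$. It is a
\emph{second morphism} if its center is a smooth point, and a \emph{third
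morphism} otherwise. The types $\II_1,\dots,\II_8$ of second morphisms are
given in Lemma \ref{blocks}. Only two types of third morphisms will
matter. Both contract one curve whose strict transform is a $(-1)$-curve.
It joins a $\frac13(1,1)$-point to a $\frac14(1,1)$-point for $\III_1$,
and to another $\frac13(1,1)$-point for $\III_5$.

\noindent$\bullet$ ``directed seq.'' is the \emph{minimal directed
sequence}. One performs second morphisms until none is left, and then
third morphisms with distinct centers, ending with a surface $X_{min}$
without birational extremal contractions. Each of the two parts is chosen
as long as possible and, subject to this, with the lexicographically least
nondecreasing list of indices.

\noindent$\bullet$ $M_8$ is the cubic $xyz=w^3$. The surface $M_{13}$ has
Picard number two and four points of type $\frac15(1,2)$.
\end{notation}

Contracting a floating curve preserves the singularities and the ampleness
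of $-K$. The theorem therefore gives Miura's bound on singular points.

\begin{corollary}
The pairs $(n_3,n_4)$ of del Pezzo surfaces of type $\tA$ are exactly
those with $n_3=0,1,2,3,4,5,6$ and $n_4\le2,2,3,3,4,2,0$ respectively.
\end{corollary}

\subsection{Known results and this work}

\subsubsection{Directed minimal model programs}
Corti and Heuberger \cite{CH17} treated the case $n_4=0$ by a directed
minimal model program on $X$, and Miura \cite{Mi19} extended this approach
to type $\tA$. The program creates four further kinds of singularities.
Miura lists 17 birational extremal contractions, determines 19 possible
end products with the help of \cite{Be09,Ko03,Ye02} and two ray games, and
then goes backwards case by case. Existence is reduced to \cite{CH17} and
to eleven separate constructions. We know of no other proof of Theorem
\ref{main}.

Our classification takes place on smooth surfaces and uses none of these
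results. Two elementary statements of \cite{Mi19} reappear with proofs:
the list of second morphisms, and the remark, credited there to Fukuoka,
that no $(-1)$-curve joins two $(-4)$-curves.

\subsubsection{Adjoint divisors}
Let $D$ be the reduced exceptional divisor of the minimal resolution
$Y\to X$. The study of a nef divisor of the form $-2K_Y-D$ through its
adjoint is Nakayama's method for index two \cite{Na07}. Fujita and
Yasutake \cite{FY17} extended it to index $a$ by starting from the
pull-back of $-aK_X$. Our surfaces have index up to six. The observation
behind this paper is that $-2K_Y-D$ is nevertheless nef, so that one
adjunction step suffices.

\subsubsection{Anticanonical cycles}
Several of the surfaces are already constructed in \cite{CH17,Mi19} by
blowing up the nodes of a cycle of rational curves. The two kinds of
blow-ups used below are standard for anticanonical pairs; see \cite{Fr15}.

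\subsection{Preliminary}

We write $\sigma$ and $l$ for a minimal section and a fiber of $\F_n$. A
\emph{ruling} is a morphism to $\pr^1$ with general fiber $\pr^1$. A
\emph{negative curve} is an irreducible curve with negative
self-intersection. Besides the Riemann--Roch, Hodge index and
Nakai--Moishezon theorems we use the following facts, in which $V$ is a
smooth rational surface.

\begin{itemize}
\item If $L$ is nef on $V$ and $K_V+L$ is not, then $K_V+L$ is negative on
a $(-1)$-curve, on a line of $V=\pr^2$, or on a fiber of $V=\F_n$ (cone
theorem, \cite[Theorems 1.24 and 1.28]{KM98}).
\item If $L$ is nef and big on $V$, then $H^i(K_V+L)=0$ for $i>0$
(vanishing theorem, \cite[Theorem 2.64]{KM98}).
\item Disjoint smooth rational negative curves on $V$ can be contracted to
a projective surface \cite{Ar62}.
\item Del Pezzo surfaces with quotient singularities are rational
\cite[Proposition 3.6]{Na07}.
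\end{itemize}

\begin{lemma}\label{ruling}
Let $V$ be a smooth rational surface.
\begin{enumerate}
\item If $L$ is a nef divisor with $L^2=0$ and $K_V\cdot L=-2c<0$, then
$L\sim cF$ for a fiber $F$ of a ruling.
\item A chain of smooth rational curves with self-intersections $(-1,-1)$,
$(-1,-2,-1)$ or $(-2,-1,-2)$ supports a fiber of a ruling, in which its
ends have multiplicity one. If it lies in a fiber of a given ruling, it
supports that fiber.
\item If $\rho(V)\ge3$, then $V$ has at least $\rho(V)$ negative curves.
If $\rho(V)=3$, then $V$ has two $(-1)$-curves which meet.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Riemann--Roch gives $h^0(L)\ge2$. The moving part $P$ satisfies
$0\le P^2\le P\cdot L\le L^2=0$. So it is composed with a base point free
pencil, whose general member $F$ is proportional to $L$ by the Hodge index
theorem. Hence $K_V\cdot F=-2$ and $L\sim cF$.
(2) Apply (1) with the multiplicities $(1,1)$, $(1,1,1)$, $(1,2,1)$, and
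recall that a proper part of a fiber is negative definite.
(3) The surface dominates some $\F_n$ with $n>0$. Count $\sigma$ and the
components of the singular fibers.
\end{proof}

Let $\Delta$ be a simple normal crossing curve on a smooth surface $S$.
The \emph{weight} of a component $C$ is $-C^2$ plus the number of nodes of
$\Delta$ on $C$. A \emph{corner blow-up} blows up a node and adds the
exceptional curve to $\Delta$. A \emph{leaf blow-up} blows up a smooth
point of $\Delta$ and replaces $\Delta$ by its strict transform; it raises
one weight by one. In both cases the new $K+\Delta$ is the pull-back of
the old one.

\begin{definition}\label{models}
For Nos.~1--37 the \emph{model} is a pair $(S,\Delta)$ with all weights 3
or 4. The surface $X$ is obtained by blowing up all nodes of $\Delta$ and
contracting the strict transform of $\Delta$.

A word in Table \ref{table} lists the weights along a chain, or along a
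cycle if it is in parentheses. A subscript $j$ means that the construction
of $(S,\Delta)$ ends with leaf blow-ups at $j$ distinct points of that
component. Before these, the pair is as follows.

\noindent(a) \emph{Words with at most one dot.} The dot marks $\sigma$.
Take $(\F_4,\sigma)$ and $(\F_3,\sigma)$ for Nos.~34 and 36, a line in
$\pr^2$ for Nos.~35 and 37, and $\F_2$ with $\sigma$ and two fibers for
No.~26. In the other eleven cases take $(\F_n,\sigma+l)$ with $n\ge1$ and
make at most two corner blow-ups. This gives the weights
\begin{equation}\label{four}
(n+1,1),\quad(n+2,3,2),\quad(n+3,3,4,2)\quad\text{or}\quad(n+2,4,3,3).
\end{equation}

\noindent(b) \emph{Words with two dots.} The dots mark curves $T_1,T_2$ of
weights $w_1,w_2$, joined by $b\in\{0,1,2\}$ subwords, which we call
\emph{arcs}. Take a Hirzebruch surface with disjoint sections $T_1,T_2$
and $b$ fibers. Corner blow-ups turn each fiber into a chain with weights
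$2$, $33$, $434$ or $343$, and lower $T_1^2+T_2^2$ by $\delta=0,1,1,2$
respectively. The leaf blow-ups on $T_1\cup T_2$ are made in distinct
fibers. In every row their number is
\begin{equation}\label{k}
k=w_1+w_2-2b-\textstyle\sum\delta .
\end{equation}
Choose the initial value of $T_1^2=-T_2^2$ so that $T_1$ gets weight
$w_1$. By \eqref{k}, $T_2$ then gets weight $w_2$.

\noindent(c) \emph{The grid} is $\PP$ with three fibers of one ruling and
four of the other.

\noindent(d) \emph{The star.} Take a smooth cubic surface with a plane
section consisting of three concurrent lines, such as $x+y=0$ on the
Fermat cubic. Blow up the common point, and let $\Delta$ consist of the
three lines and the exceptional curve.
\end{definition}

\subsection{The strategy of the proof}\

\noindent\textbf{Step 1: Contraction of edges} (Section \ref{contr}).
The divisor $N=-2K_Y-D$ is nef. Except on the grid it is big, so the
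$(-1)$-curves meeting $D$ twice are disjoint. We contract them and obtain
a pair $(S,\Delta)$. Except on the star, $-(K_S+\Delta)$ is nef, so
$\Delta$ is a cycle or a union of chains.

\noindent\textbf{Step 2: Determination of the pairs} (Section \ref{cand}).
A short $\Delta$ contracts to at most two curves on $\pr^2$ or $\F_n$. A
long one contains a fiber of a ruling, which exhibits the model.

\noindent\textbf{Step 3: Existence} (Section \ref{constr}).
One ampleness criterion, in terms of $N$, applies to all models.

\noindent\textbf{Step 4: Directed sequences and distinction} (Section
\ref{dist}). Both are read off from the words.

\section{Contractions on the minimal resolution}\label{contr}

In Sections \ref{contr} and \ref{cand}, $X$ is a del Pezzo surface of type
$\tA$ without floating $(-1)$-curves.

\subsection{Basic properties}

Let $\pi:Y\to X$ be the minimal resolution. Let $A$ and $B$ be the sums of
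the exceptional $(-3)$-curves and $(-4)$-curves, and put
\[
D=A+B,\qquad M=-K_Y-D,\qquad N=-2K_Y-D,\qquad g=1+\tfrac12N\cdot M .
\]
Then $M=K_Y+N$, $N=2M+D$ and $g=\chi(M)$, and
\begin{equation}\label{H}
H:=\pi^*(-K_X)=-K_Y-\tfrac13A-\tfrac12B=\tfrac12N+\tfrac16A .
\end{equation}
The divisor $M$ has degree 2 on each component of $D$, while $N$ has
degree 1 on those of $A$ and degree 0 on those of $B$. Hence
$N^2=4(g-1)+n_3$ and $H^2=\frac14N^2+\frac1{12}n_3$. With Riemann--Roch
and $K_Y^2+\rho(Y)=10$ we get
\begin{equation}\label{num}
K_X^2=g-1+\tfrac13n_3,\qquad\rho(X)=11-g-n_3,\qquad\chi(N)=1+3K_X^2 .
\end{equation}
These identities do not use the ampleness of $-K_X$. For a birational
morphism from $Y$ to a smooth surface $V$, we write $D_V,M_V,N_V$ for the
push-forwards.

\begin{definition}
A \emph{vertex} is a component $C$ of $D$, and its \emph{weight} is
$-C^2$. A $(-1)$-curve $E\subset Y$ is a \emph{leaf} if $D\cdot E=1$ and
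an \emph{edge} if $D\cdot E=2$. The vertices and edges form a graph
$\Gamma$, in which loops and multiple edges are allowed. Images of these
curves keep their names.
\end{definition}

\begin{lemma}\label{neg}
\begin{enumerate}
\item Every negative curve on $Y$ is a vertex, a leaf or an edge. Every
edge meets $A$.
\item Let $Y\to V$ be a birational morphism to a smooth surface, and let
$C\not\subset D_V$ be a negative curve. Then $Y\to V$ is an isomorphism
over a neighborhood of $C$, and $C$ is a leaf or an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C\not\subset D$ is a negative curve, then $H\cdot C>0$ reads
$-K_Y\cdot C>\frac13A\cdot C+\frac12B\cdot C$. So $C$ is a $(-1)$-curve
with $D\cdot C\le2$ and $B\cdot C\le1$, and $D\cdot C\ne0$ by assumption.
In (2), a blow-up on $C$ would give its strict transform self-intersection
at most $-2$.
\end{proof}

\begin{proposition}\label{nef}
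The divisor $N$ is nef. The negative curves of $N$-degree zero are the
edges and the vertices of weight 4.
\end{proposition}

\begin{proof}
We have $H\cdot(K_Y-N)=-3H^2<0$, so $h^2(N)=0$, and $N$ is effective by
\eqref{num}. It remains to test $N$ on negative curves. Its degree is 1 on
leaves and on vertices of weight 3, and 0 on edges and on vertices of
weight 4.
\end{proof}

\begin{lemma}\label{circuit}
The graph $\Gamma$ has no circuit with weights $(x33y)$ or $(x343y)$ whose
edges are pairwise disjoint curves.
\end{lemma}

\begin{proof}
Contract the edges of such a circuit. The subword $33$ or $343$ becomes a
chain $(-1,-1)$ or $(-1,-2,-1)$ and defines a ruling of $Y$. The vertices
$x,y$ are sections, and all other vertices are vertical. The edge $E$ of
the circuit between $x$ and $y$ is vertical, so it meets another component
$E'$ of its fiber. As $E$ meets no vertical vertex, $E'$ is a
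$(-1)$-curve, and $E+E'$ is the whole fiber. Then $D\cdot E'=2-2=0$, so
$E'$ is floating.
\end{proof}

\subsection{Contraction of the edges}

\begin{proposition}\label{grid}
If $N^2=0$, then $X$ is of No.~2.
\end{proposition}

\begin{proof}
Here $n_3=12H^2>0$ and $K_Y\cdot N=-n_3/2$. Since $N$ has degree 1 on a
component of $A$, Lemma \ref{ruling}(1) shows that $N$ is the fiber class
of a ruling, and that $A$ consists of four sections $A_1,\dots,A_4$.

A singular fiber consists of edges and vertices of weight 4, and no edge
joins two such vertices. So it is of one of two kinds. Either it is a
vertex of weight 4 with four disjoint edges, one to each $A_i$, or it
consists of two edges, which split the $A_i$ into two pairs. Contract $Y$
to a Hirzebruch surface, keeping two sections $A_i,A_j$ disjoint. Their
self-intersections then add up to zero. Hence $6-2n_4$ fibers of the second
kind separate $A_i$ from $A_j$. It follows that each of the three
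splittings occurs $3-n_4$ times.

If $n_4=0$, we can join $A_1,A_2,A_3,A_4$ in a circuit by edges from four
different fibers. If $n_4$ is 1 or 2, there is a circuit with disjoint
edges through $A_1,A_2,A_3$ and a vertex of weight 4. Both contradict Lemma
\ref{circuit}. So $n_4=3$, and contracting the twelve edges gives the grid.
\end{proof}

Suppose now that $N^2>0$. By the Hodge index theorem the edges and the
vertices of weight 4 form a negative definite configuration. In particular
the edges are pairwise disjoint, and a vertex of weight 4 has valence at
most 3. Let $\mu:Y\to S$ contract all edges, let $\sE$ be their sum, and
put $\Delta=D_S$. Then
\begin{equation}\label{pull}
N=\mu^*N_S,\qquad M=\mu^*M_S+\sE .
\end{equation}
Thus a vertex of valence $v$ has $M_S$-degree $2-v$. If it has weight $w$
and no loop, its self-intersection on $S$ is $v-w$.

\begin{proposition}\label{adj}
If $N^2>0$ and $X$ is not of No.~20, then $M_S=-(K_S+\Delta)$ is nef.
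Moreover, either $\Gamma$ is a disjoint union of chains, or $\Gamma$ is one
cycle and $M_S\sim0$.
\end{proposition}

\begin{proof}
The trivalent vertices of weight 4 are disjoint $(-1)$-curves on $S$. Let
$S\to V$ contract them. Then $N$ is the pull-back of $N_V$, and $N_V$ is
positive on every $(-1)$-curve by Proposition \ref{nef}. The singular
points of $D_V$ are the triple points just created and double points, which
are images of edges.

Suppose that $M_V=K_V+N_V$ is not nef. The cone theorem leaves two cases.
Recall that every component of $D_V$ has $N_V$-degree at most 1, with
equality for weight 3.

\noindent\textbf{Case 1: $V=\pr^2$ and $\deg N_V\le2$.}
Then $D_V\neq0$, so $\deg N_V=1$ and $D_V$ consists of five lines $l_i$, all
vertices of weight 3. No four are concurrent. We can number them so that
the only possible triple points are $l_1\cap l_2\cap l_3$ and
$l_1\cap l_4\cap l_5$. The circuit $l_2,l_4,l_3,l_5$ contradicts Lemma
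\ref{circuit}.

\noindent\textbf{Case 2: $V=\F_n$ and $N_V\cdot l=1$.}
Write $N_V\sim\sigma+al$, where $a\ge\max(n,1)$. Since $D_V\cdot l=3$,
there is a horizontal vertex $C\ne\sigma$, and $1\ge N_V\cdot C\ge a$. So
$a=1$. As $N_V$ is positive on $(-1)$-curves, $n=0$. Now $D_V$ consists of
three fibers of each ruling, all of weight 3, and Lemma \ref{circuit} is
again contradicted.

Hence $M_V$ is nef. If $0<Z\le D_V$ and $p_a(Z)\ge1$, then $K_V+Z$ is
effective by Riemann--Roch. Since $-M_V=(K_V+Z)+(D_V-Z)$, we conclude that
\begin{equation}\label{genus}
p_a(Z)\ge1\quad\Longrightarrow\quad Z=D_V\ \text{ and }\ M_V\sim0 .
\end{equation}
If $V=S$, all valences are at most 2, and \eqref{genus} finishes the proof.

Otherwise $D_V$ has a triple point. Each component $C$ of $D_V$ satisfies
\[
2p_a(C)+C\cdot(D_V-C)=2-M_V\cdot C\le2 .
\]
So three smooth components pass through the triple point, and they meet
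pairwise transversally and nowhere else. By \eqref{genus} their sum is
$D_V\sim-K_V\sim N_V$, and $K_V^2=N_V\cdot D_V=3$. All curves of $N$-degree
zero have been contracted, so $-K_V$ is ample. Thus $V$ is a cubic surface
and $(S,\Delta)$ is the star.
\end{proof}

\section{Candidates of del Pezzo surfaces}\label{cand}

\begin{thm}\label{candidates}
The surface $X$ is obtained from one of the models in Table \ref{table}.
\end{thm}

\begin{proof}
If $X$ is smooth, it has no negative curve, so it is $\pr^2$ or $\PP$.
Otherwise, by Propositions \ref{grid} and \ref{adj}, we may assume that
$M_S$ is nef and that $\Gamma$ is a cycle or a nonempty union of chains.
These cases are settled in Propositions \ref{shortcycle}, \ref{shortchain},
\ref{longchain} and \ref{longcycle}.
\end{proof}

We keep this assumption for the rest of the section, and write
$r=n_3+n_4$. The \emph{interior} of a chain is obtained by deleting its
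ends. Call $33$, $343$ and $434$ \emph{fiber words}. By Lemma
\ref{ruling}(2), a fiber word supports a fiber on $S$ if it lies in the
interior of a chain or is a proper part of a cycle. Since $44$ never
occurs, the only words containing no fiber word are, up to reversal,
\begin{equation}\label{short}
\emptyset,\quad3,\quad4,\quad34 .
\end{equation}
In particular, \emph{a vertical chain of three or more bivalent vertices
is $343$ or $434$.}

\subsection{Short cycles and short chains}

Suppose that $\Gamma$ consists of vertices $T_1,T_2$, a word $I$ joining
them, and, if $\Gamma$ is a cycle, one more edge $E_0$ between $T_1$ and
$T_2$. Suppose that $I$ is $\emptyset$, $3$, $34$ or $4_1$, the last
meaning a vertex of weight 4 with a chosen leaf. We allow $T_1=T_2$ when
$r=1$.

On $S$, contract $I$ to a node by undoing leaf and corner blow-ups. This
raises each $T_i^2$ by at most 2, and their sum by at most 3. Then contract
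$(-1)$-curves other than $T_1,T_2$ as long as possible. Call the result
$(S_0,\Delta_0)$. By Lemma \ref{neg}(2) the latter curves are leaves, and
they go to distinct smooth points of $\Delta_0$, which we call
\emph{marked}. Only $T_1$ and $T_2$ can be negative curves on $S_0$. By
Lemma \ref{ruling}(3), $S_0$ is therefore $\pr^2$ or $\F_n$, and
$\sigma\subset\Delta_0$ if $n>0$.

\begin{proposition}\label{shortcycle}
The graph $\Gamma$ is not a cycle with $r\le4$.
\end{proposition}

\begin{proof}
Suppose it is. If $r=4$, then $\Gamma=(3434)$ by Lemma \ref{circuit}. So
we can always choose $E_0$ such that $I$ is $\emptyset$, $3$ or $34$. The
image $p$ of $E_0$ is a double point of $\Delta_0\sim-K_{S_0}$.

Let $S_0=\pr^2$. Before the leaves were contracted we had $T_i^2\le1$, so
the component of degree at least 2 has a marked point $q$. The line $pq$
meets $\Delta_0$ only at $p$ and $q$, with multiplicities 2 and 1. Its
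strict transform is floating.

Let $S_0=\F_n$. In the same way the fiber through $p$ gives a floating
curve, unless it lies in $\Delta_0$. In that case the other component is a
bisection. Then $n=0$, and we use the other ruling.
\end{proof}

\begin{proposition}\label{shortchain}
If $\Gamma$ is a chain whose interior is in \eqref{short}, then
$(S,\Delta)$ is a model of kind {\rm(a)}.
\end{proposition}

\begin{proof}
First let $\Gamma=343$, with no leaf on the middle vertex. Contract leaves
on $S$ as long as possible. The only possible negative curves left are the
middle $(-2)$-curve and the two disjoint ends. By Lemma \ref{ruling}(3) we
have reached $\F_2$, and the ends are fibers. This is No.~26.

In all other cases $(S_0,\Delta_0)$ is defined, and $p_a(\Delta_0)=0$.
Since $T_i^2\le-2$ on $S$, a component of $\Delta_0$ with positive
self-intersection has a marked point.

\noindent\textbf{Case 1: $S_0=\pr^2$.}
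If $\deg\Delta_0=2$, there are two marked points on a line not contained
in $\Delta_0$, and this line gives a floating curve. So $\Delta_0$ is a
line, and we get Nos.~35 and 37.

\noindent\textbf{Case 2: $S_0=\F_n$.}
We can arrange that $\Delta_0\cdot l=1$. For $n=0$ this holds for one of
the rulings, because $p_a(\Delta_0)=0$. For $n>0$, since $M_{S_0}$ is nef,
the only alternative is $\Delta_0=\sigma+T$ with a section $T$ such that
$T^2=n+2$. The fiber through a marked point $q\in T$ is then a leaf on
$Y$. Contracting it instead of the leaf over $q$ lowers $n$, and we repeat.

Now let $T_1$ be the section in $\Delta_0$. It has no marked point, since
the fiber through such a point would give a floating curve. Hence
$T_1^2\le0$, that is, $T_1=\sigma$. If $\Delta_0=\sigma$, we get Nos.~34
and 36. Otherwise $\Delta_0=\sigma+l$. Here $n\ge1$: for $n=0$, by symmetry
neither component would have a marked point, which gives
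$T_1^2+T_2^2\le-4+3<0$. So the weights arise from \eqref{four} by leaf
blow-ups away from the first vertex. As they must be 3 or 4 and avoid $44$,
the four cases of \eqref{four} give
\[
33_2,\ 34_3,\ 43_2;\qquad
333_1,\ 334_2,\ 34_13_1,\ 433_1,\ 434_2;\qquad
4343_1;\qquad 3433,\ 3434_1 .
\]
These are the remaining eleven models of kind (a).
\end{proof}

\subsection{Pairs with two sections}

\begin{lemma}\label{two}
Suppose that two disjoint vertices $T_1,T_2$ are sections of a ruling of
$S$. Suppose that the other vertices form $b\le2$ vertical arcs from $T_1$
to $T_2$, each being a fiber word, $3$ or $34$ up to reversal. Then
$(S,\Delta)$ arises by construction {\rm(b)}. The number $k$ in \eqref{k}
is nonnegative, and the $k$ leaf blow-ups can be divided between $T_1$ and
$T_2$ at will.
\end{lemma}

\begin{proof}
The components of singular fibers outside $\Delta$ are leaves. We apply
Lemma \ref{ruling}(2). A singular fiber without an arc consists of two
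leaves, one on each $T_i$, and we may contract either. In a fiber with an
arc, every leaf meets the arc. A fiber word fills its fiber. The arc $3$ is
completed by one leaf. The arc $34$ has no leaf on the $3$, since these two
curves would already fill the fiber, so it is completed by one leaf on the
$4$. Undoing the leaf and corner blow-ups leads to a Hirzebruch surface on
which $T_1,T_2$ are disjoint. There $T_1^2+T_2^2=0$, which says that $k$ is
the number of singular fibers without an arc.
\end{proof}

\begin{proposition}\label{longchain}
If $\Gamma$ is disconnected, then $X$ is of No.~28, 31 or 33. If $\Gamma$
is a chain whose interior contains a fiber word, then $X$ is of No.~10, 11,
12, 13, 17, 19 or 21.
\end{proposition}

\begin{proof}
Let $\Gamma$ consist of $c\ge2$ chains. Then
$H^1(K_S+M_S)=H^1(-\Delta)\ne0$, so $M_S^2=0$ by the vanishing theorem.
Since $-K_S\cdot M_S=\Delta\cdot M_S=2c$, we have $M_S\sim cF$ for a fiber
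$F$. An end of a chain has $M_S$-degree 1, or 2 if it is an isolated
vertex. So $c=2$ and $\Delta$ consists of two disjoint sections. Apply
Lemma \ref{two}.

In the second case the fiber word supports a fiber $F$ with
$M_S\cdot F=0$. By the Hodge index theorem $M_S$ is a positive multiple of
$F$. So the whole interior is vertical and equals the fiber word, and the
ends are sections. The word is $x33y$ or $x343y$ with $x,y\in\{3,4\}$, or
it is $34343$. Up to reversal these are the seven listed words, and Lemma
\ref{two} applies.
\end{proof}

\begin{proposition}\label{longcycle}
If $\Gamma$ is a cycle with $r\ge5$, then $X$ is of one of Nos.~1, 3--9
and 14.
\end{proposition}

\begin{proof}
A fiber word $W$ in $\Gamma$ defines a ruling. Its two neighbors are
sections, and the remaining word $W'$ is vertical. We first determine the
cyclic word.

If $r=5$, then $\Gamma=(33333)$ by Lemma \ref{circuit}. If $r=6$, there are
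five cyclic words without $44$, those of Nos.~5--9. Let $r\ge7$. If
$\Gamma$ contains $W=33$, then $W'$ has at least three letters, so $\Gamma$
is $(x33y434)$ or $(x33y343)$. In the first case $x=y=3$, which is the word
of No.~4. In the second case $k=x+y-7\ge0$ by Lemma \ref{two}, which gives
the words of Nos.~3 and 4. If $\Gamma$ does not contain $33$, the weights
alternate and $r$ is even. Taking $W=343$ we find $r=8$, the word of No.~1.

For each of these words, one of the two arcs shown in Table \ref{table} is
a fiber word, and the other is a fiber word, $3$ or $34$. So Lemma
\ref{two} applies.
\end{proof}

\section{Constructions of the surfaces}\label{constr}

Let $(S,\Delta)$ be a model. Let $\mu:Y\to S$ be the blow-up of the nodes,
$\sE$ its exceptional divisor, and $Y\to X$ the contraction of the strict
transform $D$ of $\Delta$. The identities \eqref{H}, \eqref{num} and
\eqref{pull} hold, and
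\[
g=1+M_S^2+\tfrac12M_S\cdot\Delta .
\]

\subsection{Reduction to a criterion}

\begin{lemma}\label{ample}
Suppose that $N$ is nef, that $K_X^2>0$, and that every curve
$C\not\subset D$ with $N\cdot C=0$ meets $A$. Then $-K_X$ is ample. The
first and third conditions hold if $M_S$ is nef and every curve of
$M_S$-degree zero meets $\Delta$.
\end{lemma}

\begin{proof}
By \eqref{H}, $H\cdot C>0$ for every curve $C\not\subset D$, so the
Nakai--Moishezon criterion applies. Under the last hypothesis,
$N_S=2M_S+\Delta$ is positive on every curve outside $\Delta$. Moreover $N$
is nonnegative on vertices, and each component of $\sE$ meets $A$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
Every model gives a del Pezzo surface without floating $(-1)$-curves and
with the numerical invariants of its row.
\end{proposition}

\begin{proof}
Nos.~34, 36, 38 and 39 are clear. In the other cases we shall see that $g$
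is the entry in the last column. Then \eqref{num} gives the listed values
of $\rho(X)$ and of $K_X^2>0$. If $C\subset Y$ were a floating curve and
$\bar C=\mu(C)$, we would have
\begin{equation}\label{float}
1=M\cdot C=M_S\cdot\bar C+\sE\cdot C .
\end{equation}

\noindent\textbf{Kind (a).}
The divisor $M_S$ is the pull-back of $\mathcal{O}(2)$ on $\pr^2$, of
$\sigma+2l$ on $\F_2$, or of $\sigma+(n+1)l$ on $\F_n$. So it is nef, and
$g=6$, $4$ or $n+4$. The only curves outside $\Delta$ of $M_S$-degree zero
are the exceptional curves of the leaf blow-ups, so Lemma \ref{ample}
applies. These curves are not floating, so \eqref{float} forces
$M_S\cdot\bar C=1$. This is impossible over $\pr^2$. Over $\F_n$ it makes
$\bar C$ a fiber on which no point was blown up. Then $C$ meets $\sigma$, a
contradiction.

\noindent\textbf{Kind (b).}
Here $M_S\sim(2-b)F$ for a fiber $F$, and $g=3-b$. If $b\ge1$, some fiber
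is supported in $\Delta$. So a curve of $M_S$-degree zero disjoint from
$\Delta$ would be vertical. But every vertical curve meets $\Delta$, and
Lemma \ref{ample} applies.

If $b=0$, then $M\sim2F$ contradicts \eqref{float}. Let $b=1$. If
$\sE\cdot C=0$, then $\bar C$ is disjoint from $\Delta$, so
$F\cdot\bar C=0$, against \eqref{float}. Otherwise \eqref{float} shows that
$\bar C$ is a vertical curve through a node. This is impossible, as all
nodes lie on the fiber contained in $\Delta$. If $b=2$, then
$\sE\cdot C=1$. So $\bar C$ is a smooth rational curve with $\bar C^2=0$
which meets only two adjacent vertices. The other $r-2\ge3$ vertices are
vertical for the ruling $|\bar C|$, hence form $343$ or $434$. But the only
cycle with $r=5$ in the table is $(33333)$.

\noindent\textbf{The grid.}
Let $F,F'$ be the fiber classes, with $B+\sE\sim3F$ and $A+\sE\sim4F'$.
Then $N\sim F$ and $g=0$. All components of members of $|F|$ outside $B$
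meet $A$, so Lemma \ref{ample} applies. A $(-1)$-curve $C$ disjoint from
$A$ would satisfy $F\cdot C=N\cdot C=2-B\cdot C$, and hence
\[
4F'\cdot C=\sE\cdot C=3F\cdot C-B\cdot C=6-4B\cdot C,
\]
which is absurd. So there is no floating curve, and no leaf meets $B$.

\noindent\textbf{The star.}
Here $N$ is the pull-back of the hyperplane class of the cubic, so Lemma
\ref{ample} applies. We have $M\sim B+2\sE$. Thus $g=1$, and $M\cdot C$ is
even for every curve $C$ disjoint from $D$, against \eqref{float}.

Finally, $h^0(-K_X)=h^0(M)$ by \eqref{H}. On the grid this is $0$, because
$N\cdot M<0$. In all other cases $N^2=4(g-1)+n_3>0$, and
$h^0(K_Y+N)=g$ by the vanishing theorem.
\end{proof}

In each case the only $(-1)$-curves of $N$-degree zero are the components
of $\sE$. So $\Gamma$ is the dual graph of $\Delta$. A leaf has $M$-degree
zero. By \eqref{pull}, the leaves of a model of kind (a) are therefore
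exactly those recorded by the subscripts. For kind (b) with $b\le1$, they
are exactly the components of the $k$ singular fibers without an arc.

\section{Directed sequences and distinction of the surfaces}\label{dist}

It remains to verify the columns ``$X_{min}$'' and ``directed seq.'', and
to show that the rows do not overlap.

\subsection{Second morphisms}

A \emph{block} is a configuration on $Y$ of one of the following types. It
consists of a chain of vertices, edges joining them, and as many leaves as
the subscripts indicate, all these $(-1)$-curves being disjoint.
\[
\begin{array}{c|cccccccc}
\text{type}&\II_1&\II_2&\II_3&\II_4&\II_5&\II_6&\II_7&\II_8\\\hline
\text{block}&3_2&4_3&33_1&433&4_13_1&34_2&434_1&343_1\\
\text{gain}&3&3&4&4&4&4&4&5
\end{array}
\]

\begin{lemma}\label{blocks}
Let $X$ be as in Theorem \ref{main}. The second morphisms $X\to X_1$ are
exactly the contractions of blocks. The surface $X_1$ is again as in
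Theorem \ref{main}, and $g(X_1)-g(X)$ is the gain of the block. Sequences
of second morphisms correspond to families of disjoint blocks on $Y$.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be the preimage of the center of a second morphism. It
contains every vertex it meets, and its $(-1)$-curves are disjoint.
Contracting them leaves the exceptional curve $Z'$ of a sequence of point
blow-ups. The weight of a vertex is its weight in the normal crossing curve
$Z'$ plus the number of its leaves in $Z$. So $Z'$ has no weight above 4
and no adjacent weights $4,4$. The same holds at each earlier stage of the
sequence, since weights never decrease and separating two curves raises
both weights.

Blowing up a node raises two weights by 1 and inserts a 3. Blowing up
another point raises one weight by 2 and attaches a 2. Starting from $(1)$,
we can thus reach only $(3,2)$, $(4,3,3)$ and $(3,4,2)$. Adding leaves to
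these four chains gives the eight blocks.

Conversely, a block contracts to a smooth point. The induced morphism
$X\to X_1$ is a composition of extremal contractions and $-K_{X_1}$ is
ample, because $-K_X$ is ample. By Lemma \ref{neg}(2) the center lies on no
negative curve of the minimal resolution of $X_1$. So $X_1$ has no floating
curve, and its blocks are the blocks of $Y$ disjoint from the given one.
The gain is computed from $g=11-\rho(X)-n_3$.
\end{proof}

The underlined subwords in Table \ref{table}, with surplus leaves ignored,
are disjoint blocks of the listed types. The star and the grid also carry
the listed blocks:

\noindent$\bullet$ Three coplanar lines on a cubic surface are the lines
$p_1p_2$, $p_3p_4$, $p_5p_6$ for a suitable presentation as a blow-up of
$\pr^2$ at $p_1,\dots,p_6$, since the Weyl group is transitive on
tritangent planes \cite[\S9.1]{Do12}. On the star, the six exceptional
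curves give three disjoint blocks $3_2$.

\noindent$\bullet$ On the grid let $p_{ij}=A_i\cap B_j$, where $A_i$ and
$B_j$ are the vertices of weight 3 and 4. The curves of bidegree $(1,1)$
through $p_{12},p_{31},p_{43}$ and through $p_{12},p_{31},p_{23}$ give
disjoint leaves on $A_2$ and $A_4$. They complete $A_1B_1A_2$ and
$A_3B_2A_4$ to disjoint blocks $343_1$.

So only Nos.~1, 9, 34, 36, 38 and 39 can be without blocks. By Theorem
\ref{candidates}, contracting a nonempty maximal family of disjoint blocks
leads to one of the last four, as the result has $g\ge3$. Therefore:
\begin{equation}\label{end}
\text{such a family misses at most one vertex, and raises $g$ to 9 or 10.}
\end{equation}
Each family exhibited above raises $g$ to 9 or 10, so it leads to one of
these four surfaces. The value of $g$ and the missed vertex, if any,
identify this surface as the listed $X_{min}$.

\subsection{Minimality}

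\begin{proposition}\label{minimal}
The sequences in Table \ref{table} are the minimal directed sequences.
\end{proposition}

\begin{proof}
Nos.~34, 36, 38 and 39 have no birational contraction. For Nos.~1 and 9
only corner blow-ups are used, so $Y$ is toric with boundary $D+\sE$. There
is no leaf and no subword $433$, hence no block. Every third morphism
absorbs at least two vertices. So a sequence has length at most $r/2$, with
equality only when alternate edges are contracted. For No.~9 this gives the
toric boundary $(-2,-2,-1)$ repeated three times, which is that of the
resolution of $xyz=w^3$. For No.~1 it gives four points of type
$\frac15(1,2)$. The remaining boundary curves have self-intersection
$-1+\frac25+\frac35=0$, so we have reached $M_{13}$.

Consider the other rows. By \eqref{end}, at most $(10-g)/3$ blocks can be
disjoint. Our families attain this bound, rounded down, when $g\ge2$ and
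for No.~20. Three blocks would force $r\le4$ if $g=1$ and $r\le6$ if $g=0$,
which fails in all remaining rows. So our families have maximal length. We
now compare indices among the families of that length.

\noindent\textbf{Case $g\ge3$.}
If $g=3$, the two isolated vertices determine the types. If $g\ge4$, all
leaves are displayed, and the word contains no block of smaller index than
the underlined ones.

\noindent\textbf{Case $g=2$.}
Leaves lie only on the two ends, and at most $k$ of them are disjoint. The
least available type is $\II_1$ if an end has weight 3, and $\II_2$
otherwise. Up to reversing the word, such a block is the first underlined
one. The other end can then use only as many leaves as its subscript shows,
and the rest of the word has no block of smaller index than the second
underlined one.

\noindent\textbf{Case $g\le1$.}
No.~20 is clear. In the other rows two blocks cover at least $r-1$
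vertices. For No.~14 both must be $\II_3$.

If $r=7$, both blocks have three vertices, so their indices lie in
$\{4,7,8\}$. This settles No.~4. No.~3 has only one subword $33$, which
excludes $(4,4)$. No.~2 has neither a subword $33$ nor a leaf on $B$, so
only $\II_8$ occurs.

If $r=6$, one block has three vertices and the other at least two. The
least conceivable pairs of indices are $(3,4),(3,7),(3,8),(4,4)$, in this
order. This settles No.~8. For Nos.~6 and 7, the pair $(3,4)$ would lead to
a surface with $n_4=1$ and $g=9$, which is not in the table. Removing $33$
from No.~7 leaves $4334$, which excludes $(3,7)$ and $(3,8)$. Finally,
No.~5 has no subword $33$, so $(5,7)$ is least.
\end{proof}

\subsection{Distinction}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{candidates} and Propositions \ref{exist} and \ref{minimal},
we only have to separate the rows with equal numerical invariants. The
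weighted graph $\Gamma$ is an invariant of $X$. It separates No.~6 from
No.~7, No.~11 from No.~12, and No.~24 from No.~25. The last pair is Nos.~15
and 16. Each has exactly one leaf, which meets a vertex of weight 3 in
No.~15 and a vertex of weight 4 in No.~16.
\end{proof}

\end{document}
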